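# Perfect springs at finite bond length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A perfect spring is a chain whose extension is exactly proportional to the applied force all the way to its contour length. Earlier examples require a vanishing bond length. We construct isotropic perfect springs from rigid bonds of fixed, nonzero length, in every dimension $d$ and without an auxiliary field. In $d=3$ the construction works for every Kuhn length of at least thirty bonds. In $d=1$ it gives an Ising chain whose magnetization is exactly linear up to saturation. We also prove that no bending potential between neighbouring bonds can achieve this in $d\le3$. In the continuum limit, each $d\ge4$ has exactly one isotropic Markovian perfect spring of given stiffness.

---

An ideal polymer resists stretching because aligning its bonds costs entropy. Consider $N$ rigid bonds of length $b$, with contour length $L=Nb$, pulled by a force $F$ at inverse temperature $\beta$. With $h=\beta F$ and $Z_N$ the partition function, the free energy $\mathcal G$ and extension $X$ of a long chain follow from

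$$
\mu(h)=\lim_{N\to\infty}\frac{\ln Z_N}{L},\qquad \mathcal G\sim-\frac{L\mu}{\beta},\qquad \frac XL\to\mu'(h). \tag{1}
$$

Standard models obey Hooke's law only for weak forces. We call the chain a *perfect spring* if, for some $k>0$,

$$
\mu(h)=\frac{h^2}{4k}\qquad\text{for all } |h|\le 2k. \tag{2}
$$

The fractional extension $x=h/2k$ then rises linearly to $1$, with spring constant $2k/(\beta L)$. It stays at $1$ for larger forces, since $\mu$ is convex with slope at most $1$.

Proesmans, Vandebroek and Van den Broeck [1] showed that a persistent chain with exponentially distributed straight segments obeys Eq. (2). Their result needs either four dimensions or, in three, a tuned transverse field. It also needs the continuum limit $kb\to0$. They found that harmonicity survives the first correction in $b$, but it is not exact at any $b>0$ (see the Supplemental Materials). Later work on persistent walks studied saturation and condensation transitions [2,3].

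Related results appear in the literature on random flights. De Gregorio and Macci had obtained the quadratic rate function of the four-dimensional flight [4]. Flights with Dirichlet-distributed steps can be solved in other dimensions [5–7], and one of them has a truncated Gaussian end-to-end distribution in $d=3$ [6]. All these exactly harmonic examples use a continuum of segment lengths, including arbitrarily short ones. To our knowledge, it has remained open whether an ideal chain of identical finite bonds can be a perfect spring. We show that it can, in every dimension.

Our route passes through potential theory. We first rewrite Eq. (2) as the condition that a spherical shell creates a constant potential in its interior. Newton's shell theorem then explains the continuum springs. A finite bond length disturbs the interior potential by a small analytic function, and we cancel that function exactly while keeping all statistical weights positive. Finally, we determine what can be achieved with nearest-neighbour interactions alone.

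Let the chain consist of straight segments with independent, uniformly distributed directions. A segment of $n$ bonds has weight $w_n\ge0$, with $w_1>0$ and $\sum_n w_n=1$. Then

$$
Z_N=\sum_{j\ge1}\ \sum_{n_1+\dots+n_j=N}\ \prod_{i=1}^j w_{n_i}\left\langle e^{hn_ib\cos\theta}\right\rangle . \tag{3}
$$

Here $\theta$ is the angle with the force, and brackets denote the uniform average over directions. In $d=1$, $\cos\theta=\pm1$. This is a renewal model of the Poland–Scheraga type [8]. The persistent chain of Ref. [1] is the case $w_n=q(1-q)^{n-1}$.

Introduce

$$
\varepsilon=kb,\qquad s=1-2x\cos\theta+x^2,\qquad \Phi(s)=\sum_{n\ge1}w_n\,e^{n\varepsilon(1-s)} . \tag{4}
$$

Our first result is a criterion for arbitrary segment weights: *the chain (3) is a perfect spring if and only if*

$$
\langle\Phi(s)\rangle=1\qquad\text{for all } |x|<1. \tag{5}
$$

The variable $s$ is the squared distance between a point on the unit sphere and an interior point at radius $|x|$. Equation (5) therefore says that a uniform shell, acting through the pair potential $\Phi$, exerts no force inside itself.

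If segment lengths $\ell$ may vary continuously, a solution is immediate for $d\ge3$. The density proportional to $\ell^{d/2-2}e^{-k\ell}$ gives $\Phi=s^{1-d/2}$, which is Newton's potential. This density is exponential precisely when $d=4$, which explains the special dimension in Ref. [1]. It also underlies one of the solvable families of Refs. [5–7], so these continuum springs are implicit in that work.

For $b>0$, Newton's potential is unavailable, because $\Phi$ must be a power series in $e^{-\varepsilon s}$. However, Eq. (5) concerns a shell of just one radius, and this leaves enough freedom. Our second and main result is the following.

*For every integer $d\ge1$ there are constants $\varepsilon_d,C_d>0$ such that, whenever $0<kb=\varepsilon\le\varepsilon_d$, Eq. (2) holds exactly for a chain with strictly positive weights*

$$
w_n=\mathcal N\,n^{d/2-2}e^{-n\varepsilon}(1+\delta_n),\qquad \sup_n|\delta_n|\le C_d\,\varepsilon^{d/2}<1, \tag{6}
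$$

*where $\mathcal N$ is a normalization constant. In three dimensions one may take $\varepsilon_3=1/20$ and $C_3=56$.*

The corrections $\delta_n$ are given by an explicit, geometrically convergent series, Eqs. (S12) and (S14). They do not depend on the force. The chain is isotropic, so it is a perfect spring for every pulling direction.

In $d=3$, a freely-jointed chain with the same contour length and spring constant has bond length $3/(2k)$. This is the Kuhn length, and $\varepsilon\le1/20$ means that it is at least $30b$. We do not claim that this threshold is optimal. Some threshold is needed, since the $x^2$ term of Eq. (5) gives $\sum n^2w_n/\sum nw_n=d/(2\varepsilon)$ and hence $\varepsilon\le d/2$.

In $d=1$ the bonds are Ising spins. Merge adjacent segments of equal sign into domains. A domain of $n$ spins then has weight $v_n>0$, where

$$
\sum_n v_nz^n=\frac{w(z)}{2-w(z)},\qquad w(z)=\sum_nw_nz^n. \tag{7}
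$$

Assigning it the energy $-\beta^{-1}\ln v_n$ gives a cluster interaction of the kind studied by Fisher and Felderhof [9]. At inverse temperature $\beta$, the magnetization of this chain is exactly linear in the field until it saturates. The obstruction for two-state systems found in Ref. [1] thus disappears once the Markov assumption is dropped.

The weights (6) carry memory, since the chance that a segment ends depends on its length. To see whether this is avoidable, consider chains whose only variables are the bond directions, with an arbitrary law for the angle between neighbouring bonds and a uniform azimuth. Our third result is that *in $d\le3$ no such chain is a perfect spring, for any bond length and any bond-angle law.* The obstruction is that full extension cannot be reached at a finite force, unless the chain is a rigid rod. Ref. [2] found this in the special case where new directions are drawn uniformly.

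In the continuum limit we can classify these chains completely for $d\ge3$. The tangent then undergoes rotational diffusion and kinks through arbitrary angles, as in kinkable worm-like chains [10]. Let $r_n$ be the relaxation rate, per unit length, of spherical harmonics of degree $n$. Then *$\mu=h^2/4k$ on an interval around $h=0$ if and only if*

$$
r_n=k\left[1-\frac{(d-2)(d-4)}{(2n+d-2)(2n+d-4)}\right]\qquad\text{for all } n\ge1, \tag{8}
$$

*and in that case the chain is a perfect spring.* In $d=3$ these rates would require negative kink probabilities, so exact harmonicity fails even at weak forces. In $d=4$ they single out the chain of Ref. [1]. For $d>4$ they single out a chain with no rotational diffusion and with kinks at rate $k$. Relative to the uniform distribution, its new direction has density

$$
\frac{(d-2)(d-4)}{4}\int_0^1\frac{t^{d/2-3}(1-t)(1-t^2)}{(1-2t\cos\gamma+t^2)^{d/2}}\,dt, \tag{9}
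$$

where $\gamma$ is the kink angle.

In conclusion, exact harmonicity up to full extension needs no continuum limit, fourth dimension or transverse field. The segment weights (6) produce it in every dimension, and in $d\le3$ nearest-neighbour bending cannot replace them. As in Ref. [1], the chains are ideal, their weights are tuned, and $N\to\infty$. The last condition cannot be removed: for finite $N$, $Z_N(h)$ is entire and of exponential type, so it cannot be proportional to $e^{Lh^2/4k}$ on an interval. The largest admissible value of $kb$ remains open.

---

# Supplemental Materials

Throughout, $\alpha=d/2-1\ge-1/2$ and $h=2kx$.

## I. Shell criterion

Equation (3) gives $Z_{N+M}\ge Z_NZ_M>0$. By Fekete's lemma the limit (1) exists and $Z_N\le e^{Nb\mu}$. Moreover,

$$
\sum_{N\ge1}Z_Ne^{-\sigma Nb}=\sum_{j\ge1}W(\sigma)^j,\qquad W(\sigma)=\sum_nw_ne^{-\sigma nb}\left\langle e^{hnb\cos\theta}\right\rangle . \tag{S1}
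$$

Thus $\mu$ is the abscissa of convergence of (S1). Note also that $W(kx^2)=\langle\Phi(s)\rangle$.

If Eq. (5) holds, (S1) diverges at $\sigma=kx^2$ and converges for larger $\sigma$. Hence $\mu=kx^2=h^2/4k$ for $|x|<1$, and by continuity for $|x|=1$.

Conversely, assume Eq. (2). At $h=2k$ we have $w_n\langle e^{2n\varepsilon\cos\theta}\rangle\le Z_n\le e^{n\varepsilon}$. Since $\langle e^{y\cos\theta}\rangle=e^{y-o(y)}$ for large $y$, it follows that $w_n\le e^{-n\varepsilon+o(n)}$. For $|x|<1$ we have $s\ge(1-|x|)^2>0$, so $W$ is finite and continuous near $\sigma=kx^2$. This point can be the abscissa of convergence only if $W(kx^2)=1$, which is Eq. (5).

As an application, take the four-dimensional chain of Ref. [1] at finite $b$, with $0<q<1$. Its biased three-dimensional version has the same law of $\cos\theta$. Here $\Phi\propto1/(e^{\varepsilon s+c}-1)$ with $c=-\ln(1-q)-\varepsilon$, and convergence for all $|x|<1$ requires $c\ge0$.

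If $c>0$, then $\langle\Phi\rangle$ is positive, analytic for all real $x$, and vanishes at infinity. It cannot be constant on $(-1,1)$. If $c=0$, the same argument applies to $\langle1/(\varepsilon s)-1/(e^{\varepsilon s}-1)\rangle$, while $\langle1/s\rangle=1$ on $(-1,1)$. Equation (5) fails in both cases.

## II. From sums to integrals

In Secs. II–V we assume $\varepsilon\le1/20$. We will use complex $x$ with $|x|\le2$, for which $|s|\le9$.

Let $g(t)$ be analytic for $\operatorname{Re}t>0$, grow at most polynomially along the real axis, and satisfy

$$
|g(t)|\le B\,|t|^\alpha e^{18|t|}. \tag{S2}
$$

Put $f(z)=\varepsilon g(\varepsilon z)e^{-\varepsilon zs}$. For real $s>18$, this function decays exponentially in $\operatorname{Re}z$. Its exponential growth rate in $|\operatorname{Im}z|$ is at most $18\varepsilon<2\pi$. The Abel–Plana formula on $\operatorname{Re}z\ge1/2$ therefore gives

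$$
\varepsilon\sum_{n\ge1}g(n\varepsilon)e^{-n\varepsilon s}=\int_0^\infty g(t)e^{-ts}dt+E_g(s), \tag{S3}
$$

with

$$
E_g(s)=-\int_0^{1/2}f(z)\,dz-i\int_0^\infty\frac{f(\frac12+iy)-f(\frac12-iy)}{e^{2\pi y}+1}\,dy .
$$

The last expression is analytic in the strip $|\operatorname{Im}s|<2\pi/\varepsilon-18$, which contains the disc $|s|\le9$. The other two terms of (S3) are analytic for $\operatorname{Re}s>0$. Hence (S3) holds for all $s>0$.

For $|s|\le9$ we have $|f(z)|\le B\varepsilon^{d/2}|z|^\alpha e^{1.35|z|}$, because $27\varepsilon\le1.35$. Therefore

$$
|E_g(s)|\le BJ_d\,\varepsilon^{d/2},\qquad 
J_d=e^{0.675}\left[\int_0^{1/2}z^\alpha dz+2\int_0^\infty\left|\tfrac12+iy\right|^\alpha e^{-(2\pi-1.35)y}dy\right]. \tag{S4}
$$

Apply (S3) to $g=t^\alpha$ and integrate in $s$. This gives

$$
\varepsilon\sum_{n\ge1}(n\varepsilon)^{\alpha-1}e^{-n\varepsilon s}=U(s)+\text{const}+E_0(s),\qquad E_0(s)=-\int_0^sE_{t^\alpha}(s')\,ds', \tag{S5}
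$$

where $U=\Gamma(\alpha)s^{-\alpha}$ for $d\ne2$ and $U=-\ln s$ for $d=2$. In each case $U$ is Newton's potential, so $\langle U(s)\rangle$ is constant for $-1<x<1$. The whole anharmonicity of the uncorrected weights is therefore contained in $\langle E_0(s)\rangle$. This function is analytic on $|x|\le2$ and bounded there by $9J_d\varepsilon^{d/2}$.

## III. Weights with a prescribed shell average

To cancel $\langle E_0\rangle$, we first construct bounded corrections whose shell average is a Cauchy kernel. The idea is related to control theory for the heat equation, where analytic profiles are produced by acting on a boundary [11,12]. Ref. [11] also works through Cauchy's formula.

Let $\zeta=2e^{i\psi}$ with $|\psi|\le\pi/2$, and let $I_\alpha,K_\alpha$ be the modified Bessel functions. Define

$$
R_\zeta(m)=\frac{\zeta^\alpha K_\alpha(m\zeta)}{2\Gamma(\alpha+1)K_\alpha(m)},\qquad 
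A_\zeta(t)=\int_0^\infty R_\zeta(m)\,e^{-m^2/4t}\,m\,dm . \tag{S6}
$$

The function $K_\alpha(z)$ has no zeros for $|\arg z|\le\pi/2$. At infinity, $K_\alpha(z)\sim\sqrt{\pi/2z}\,e^{-z}$ uniformly for $|\arg z|\le3\pi/4$ [13]. Near zero it behaves as a multiple of $z^{-|\alpha|}$, or as $-\ln z$ if $\alpha=0$. Hence there is a constant $Q_d$, independent of $\psi$, such that

$$
|R_\zeta(m)|\le Q_d\left|e^{-m(\zeta-1)}\right|\qquad\text{for } |\arg m|\le\pi/4. \tag{S7}
$$

In particular, $A_\zeta$ is analytic for $\operatorname{Re}t>0$. We claim that

$$
|A_\zeta(t)|\le4Q_d\,|t|\,e^{18|t|}\quad(\operatorname{Re}t>0),\qquad |A_\zeta(t)|\le2Q_d\quad(t>0). \tag{S8}
$$

Both bounds follow by rotating the integration ray, which the Gaussian factor permits.

For the first bound, rotate to $\arg m=\frac12\arg t$. Then use $|\zeta-1|\le3$ and $3|m|\le|m|^2/(8|t|)+18|t|$, together with $\int_0^\infty ue^{-u^2/8|t|}du=4|t|$.

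For the second bound, we may take $\psi\ge0$ by complex conjugation. Rotate to $\arg m=-\chi$ with $\pi/6\le\chi<\pi/4$. On this ray $|e^{-m^2/4t}|\le1$, and

$$
\operatorname{Re}\left[e^{-i\chi}(\zeta-1)\right]=2\cos(\psi-\chi)-\cos\chi\ge2\sin\chi-\cos\chi>0 .
$$

Thus $|A_\zeta(t)|\le Q_d/(2\sin\chi-\cos\chi)^2$. Letting $\chi\to\pi/4$ gives the bound.

The property we need is

$$
\int_0^\infty t^{\alpha-1}A_\zeta(t)\left\langle e^{-ts}\right\rangle dt=\frac1{\zeta^2-x^2},\qquad -1<x<1. \tag{S9}
$$

By symmetry and continuity it suffices to treat $0<x<1$ and $\psi\ge0$. The angular average is

$$
\left\langle e^{-ts}\right\rangle=\Gamma(\alpha+1)(tx)^{-\alpha}e^{-t(1+x^2)}I_\alpha(2tx).
$$

We use two tabulated integrals [14], valid for $\alpha>-1$ and continued analytically in their parameters:

$$
\int_0^\infty\frac{dt}{t}\,e^{-m^2/4t-t(1+x^2)}I_\alpha(2tx)=2I_\alpha(mx)K_\alpha(m),\qquad |\arg m|<\frac\pi4, \tag{S10}
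$$

$$
\int_0^\infty K_\alpha(au)I_\alpha(cu)\,u\,du=\frac{(c/a)^\alpha}{a^2-c^2},\qquad \operatorname{Re}a>\operatorname{Re}c>0. \tag{S11}
$$

Represent $A_\zeta$ on the ray $\arg m=-\pi/6$. There $R_\zeta$ decays exponentially and $|e^{-m^2/4t}|=e^{-|m|^2/8t}$. The $m$-integral of the absolute value is therefore at most a constant times $\min(1,t)$. Since $\langle e^{-ts}\rangle\le e^{-t(1-x)^2}$ and $\alpha>-1$, the integrations over $t$ and $m$ may be interchanged.

By (S10), the left side of (S9) becomes

$$
(\zeta/x)^\alpha\int_0^{\infty e^{-i\pi/6}}K_\alpha(m\zeta)\,I_\alpha(mx)\,m\,dm .
$$

Now apply (S11) with $a=\zeta e^{-i\pi/6}$ and $c=xe^{-i\pi/6}$, for which $\operatorname{Re}a\ge1>\operatorname{Re}c>0$. This proves (S9).

## IV. Exact correction at finite bond length

Let $\mathcal B$ be the real Banach space of even functions that are continuous on $|x|\le2$, analytic inside, and real for real $x$, with the supremum norm. For $\varphi\in\mathcal B$, pairing $\zeta$ with $-\zeta$ in Cauchy's formula gives

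$$
\varphi(x)=\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{\zeta^2\varphi(\zeta)}{\zeta^2-x^2}\,d\psi,\qquad |x|<2.
$$

We accordingly set

$$
\delta_n=\frac1\pi\int_{-\pi/2}^{\pi/2}\zeta^2\varphi(\zeta)\,A_\zeta(n\varepsilon)\,d\psi . \tag{S12}
$$

These numbers are real, since $\psi\to-\psi$ conjugates the integrand. By (S8), $|\delta_n|\le8Q_d\|\varphi\|$.

Again by (S8), the function $g=t^{\alpha-1}A_\zeta(t)$ meets the hypotheses of Sec. II with $B=4Q_d$. Write $E_\zeta$ for its remainder in (S3), and define

$$
(\mathcal E\varphi)(x)=\frac1\pi\int_{-\pi/2}^{\pi/2}\zeta^2\varphi(\zeta)\,\langle E_\zeta(s)\rangle\,d\psi .
$$

This function is analytic on $|x|\le2$ and real for real $x$. It is even because $\cos\theta$ is symmetrically distributed. Thus $\mathcal E$ maps $\mathcal B$ to itself, and (S4) gives $\|\mathcal E\|\le16Q_dJ_d\varepsilon^{d/2}$. For the same reasons, $\langle E_0\rangle\in\mathcal B$.

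Combining (S3), (S5), (S9) and Cauchy's formula, we obtain for $-1<x<1$

$$
\varepsilon\sum_{n\ge1}(n\varepsilon)^{\alpha-1}(1+\delta_n)\left\langle e^{-n\varepsilon s}\right\rangle=c_0+\langle E_0(s)\rangle+\varphi(x)+(\mathcal E\varphi)(x), \tag{S13}
$$

with $c_0$ independent of $x$. All interchanges are justified by (S8) and $s\ge(1-|x|)^2$.

Choose $\varepsilon$ so small that $16Q_dJ_d\varepsilon^{d/2}\le1/8$, and take

$$
\varphi=-\sum_{j\ge0}(-\mathcal E)^j\langle E_0\rangle . \tag{S14}
$$

The series converges in $\mathcal B$, and the last three terms of (S13) cancel exactly. Moreover $\|\varphi\|\le\frac87\cdot9J_d\varepsilon^{d/2}$, so that

$$
|\delta_n|\le C_d\,\varepsilon^{d/2},\qquad C_d=\frac{576}{7}\,Q_dJ_d . \tag{S15}
$$

Require also that $C_d\varepsilon^{d/2}<1$. Every term on the left of (S13) is then positive, and so $c_0>0$. The weights

$$
w_n=c_0^{-1}\varepsilon^\alpha n^{\alpha-1}e^{-n\varepsilon}(1+\delta_n)
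$$

are positive and satisfy Eq. (5). Setting $x=0$ shows that they sum to one. By Sec. I they define a perfect spring, which proves Eq. (6).

## V. Constants in three dimensions

For $d=3$ one has $K_{1/2}(z)=\sqrt{\pi/2z}\,e^{-z}$. Hence $R_\zeta(m)=\pi^{-1/2}e^{-m(\zeta-1)}$ and $Q_3=\pi^{-1/2}$. Inserting $|\frac12+iy|^{1/2}\le2^{-1/2}e^y$ in (S4) gives

$$
J_3\le e^{0.675}\left[\frac1{3\sqrt2}+\frac{\sqrt2}{2\pi-2.35}\right]<1.2,
$$

so $Q_3J_3<0.678$. For $\varepsilon\le1/20$ we have $\varepsilon^{3/2}<0.0112$, and therefore

$$
16Q_3J_3\,\varepsilon^{3/2}<0.122<\frac18,\qquad \frac{576}7Q_3J_3<56,\qquad 56\,\varepsilon^{3/2}<0.63 .
$$

Both smallness conditions of Sec. IV hold.

## VI. Nearest-neighbour chains in $d\le3$

Let $\mathbf M$ be the Markov operator that takes one bond direction to the next. By isotropy it is self-adjoint for the inner product $(f,g)=\langle fg\rangle$. Let $P$ be the probability that the bond angle $\gamma$ is exactly zero. The case $P=1$ is a rigid rod with $\mu=|h|$, so assume $P<1$. Write $\mathbf M=P+(1-P)\mathbf M'$, where $\mathbf M'$ is again a self-adjoint Markov operator.

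For $h>0$, put $V=1-\cos\theta$ and $\mathbf T=e^{-hbV/2}\,\mathbf M\,e^{-hbV/2}$. Then $Z_Ne^{-hNb}$ equals $(1,\mathbf T^{N-1}1)$, up to a factor bounded above and below uniformly in $N$. Since $\mathbf T$ preserves positivity, $|(f,\mathbf T^Nf)|\le\|f\|_\infty^2(1,\mathbf T^N1)$ for every bounded $f$. Such functions are dense, so the spectral theorem gives

$$
e^{b[\mu(h)-h]}=\|\mathbf T\|. \tag{S16}
$$

As $h\to\infty$, the factor $e^{-hbV/2}$ vanishes uniformly outside any cap $\theta<\eta$. A step that stays inside the cap has $\gamma<2\eta$. By the Schur test, $\mathbf M$ restricted to the cap has norm at most $\operatorname{Prob}(\gamma<2\eta)$. Letting $\eta\to0$ gives $\limsup_{h\to\infty}\|\mathbf T\|\le P$.

Suppose the chain is a perfect spring. Then $\mu-h=-k$ for all $h\ge2k$, so $\|\mathbf T\|\le P$ already at $h=2k$. At this force the bounded operator

$$
\mathbf S=Pe^{hbV}-\mathbf M=P\left(e^{hbV}-1\right)-(1-P)\mathbf M'
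$$

is therefore positive semidefinite.

Take $f=1/(V+\eta)$ with $\eta>0$. There is a constant $C$, independent of $\eta$, such that $0\le P(e^{hbV}-1)f\le C$. Consequently

$$
(f,\mathbf Sf)\le C\langle f\rangle,\qquad (1,\mathbf Sf)\le C-(1-P)\langle f\rangle .
$$

As $\eta\to0$, $\langle f\rangle$ diverges for $d\le3$. For $d=2,3$ this is the divergence of $\int_0\theta^{d-4}d\theta$, and for $d=1$ we have $\langle f\rangle\ge1/(2\eta)$.

Now consider the Cauchy–Schwarz inequality $(1,\mathbf Sf)^2\le(1,\mathbf S1)(f,\mathbf Sf)$. Its left side grows at least quadratically in $\langle f\rangle$, and its right side at most linearly. This is a contradiction. The mechanism is the familiar one by which arbitrarily weak attraction binds a quantum particle in one or two dimensions.

## VII. Continuous Markov chains

Let $d\ge3$. The tangent has rotational diffusion coefficient $D\ge0$. It kinks through angles $\gamma\in(0,\pi]$ at rate $\nu(d\gamma)$, with $\int\gamma^2d\nu<\infty$. Its generator $\mathcal K$ has eigenvalues $-r_n$, where

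$$
r_n=Dn(n+d-2)+\int[1-G_n(\cos\gamma)]\,\nu(d\gamma). \tag{S17}
$$

Here $G_n$ is the Gegenbauer polynomial of index $\alpha$, normalized by $G_n(1)=1$.

If $D=0$ and all kinks are reversals, at rate $\nu_0\ge0$, then $\mu=\sqrt{h^2+\nu_0^2}-\nu_0$. This is not quadratic, and Eq. (8) fails because $r_2=0$. In every other case $\inf_{n\ge1}r_n>0$. Indeed, for $0<\gamma<\pi$ and $n\ge1$ one has $|G_n(\cos\gamma)|<1$, and $G_n(\cos\gamma)\to0$ as $n\to\infty$. So each $r_n$ is positive, and Fatou's lemma gives $\liminf r_n>0$.

By the positivity argument of Sec. VI, $\mu$ is the top of the spectrum of $\mathcal K+h\cos\theta$ acting on functions of $\theta$. In the orthonormal Gegenbauer basis, $\cos\theta$ is tridiagonal. Its diagonal vanishes, and its elements $a_n>0$ between degrees $n-1$ and $n$ satisfy

$$
4a_n^2=1-\frac{\alpha(\alpha-1)}{(n+\alpha)(n+\alpha-1)} .
$$

Equation (8) thus reads $r_n=4ka_n^2$.

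Put $\mathbf H=kx^2-\mathcal K-2kx\cos\theta$. Harmonicity at a given $x$ means that the bottom of the spectrum of $\mathbf H$ is zero. For $f$ with components $f_n$, completing squares gives

$$
(f,\mathbf Hf)=k\sum_{n\ge1}(xf_{n-1}-2a_nf_n)^2+\sum_{n\ge1}\left(r_n-4ka_n^2\right)f_n^2 . \tag{S18}
$$

If Eq. (8) holds, then $\mathbf H\ge0$. The vector $f_n=x^n/\prod_{j=1}^n(2a_j)$ is a zero mode, and it is normalizable for $|x|<1$ because $2a_j\to1$. The chain is a perfect spring.

If Eq. (8) fails, let $j$ be the first index with $\Delta=r_j-4ka_j^2\ne0$.

* If $\Delta<0$, truncate the above vector after $f_j$. Then $(f,\mathbf Hf)=(kx^2+\Delta)f_j^2$, which is negative for small $x\ne0$.
* If $\Delta>0$, let $c=\min(\Delta,\inf_{n\ge1}r_n)>0$. Since $a_n\le1$, the terms of (S18) with $n>j$, together with $\Delta f_j^2$, sum to at least $(c-4k|x|)\sum_{n\ge j}f_n^2$. For $x\ne0$, the first $j$ squares then control $f_{j-1},\dots,f_0$ in turn. So $\mathbf H$ has a strictly positive lower bound for each small $x\ne0$.

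In both cases $\mu\ne h^2/4k$ for all small nonzero $h$. This proves the criterion (8).

It remains to find the chains with these rates. Since $r_n\to k$, Eq. (S17) and Fatou's lemma show that $D=0$ and that $\nu$ is finite. An atom at $\gamma=\pi$ would make $r_n$ oscillate, so there is none, and the total rate is $k$. Hence

$$
\int G_n(\cos\gamma)\,\nu(d\gamma)=\frac{k\,\alpha(\alpha-1)}{(n+\alpha)(n+\alpha-1)},\qquad n\ge1. \tag{S19}
$$

Together with the total rate, these moments determine $\nu$ uniquely.

For $d=4$ the moments vanish, so new directions are uniform.

For $d>4$ the right side of (S19) equals $k\alpha(\alpha-1)\int_0^1t^{n+\alpha-2}(1-t)\,dt$, which also gives $k$ at $n=0$. The Poisson kernel $(1-t^2)(1-2t\cos\gamma+t^2)^{-d/2}$ has $G_n$-moment $t^n$. This yields the positive density (9).

For $d=3$ the moments are $k/(1-4n^2)$ for all $n\ge0$. Integrating the positive Poisson kernel $\sum_n(2n+1)t^nG_n(\cos\gamma)$ against $\nu$ gives $k\sum_{n\ge0}t^n/(1-2n)$. This tends to $-\infty$ as $t\to1$, so no nonnegative kink rate $\nu$ exists.
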